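\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ord}{\operatorname{ord}}

\title{Perfect codes in odd graphs and other distance-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect $e$-code in a graph is a set of vertices such that the balls of radius $e$ around them partition the vertex set. The search for such codes in distance-transitive graphs was begun by Biggs in 1973, and the odd graphs were taken up by Hammond and Smith in 1975. We prove that a perfect $e$-code with $e\geq2$ in an odd graph is a single vertex, and that in a middle levels graph it is a single vertex or an antipodal pair. Even radii reduce to the recent solution of Delsarte's conjecture on Johnson graphs. Our main work is the exclusion of all odd radii, and it uses no computer search. Together with earlier results, this settles the existence problem for perfect codes of radius at least three in all known families of distance-transitive graphs of unbounded diameter: cycles aside, a code with more than two words occurs only with radius three in the $23$-cube and the folded $23$-cube.
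\end{abstract}

\section{Introduction}
Throughout, graphs are finite, simple and connected, and $\log$ is the natural logarithm. Let $\Gamma$ be a graph and let $e$ be a positive integer. A set $C$ of vertices is a \emph{perfect $e$-code} in $\Gamma$ if the balls of radius $e$ centred at the elements of $C$ partition the vertex set. We call $e$ the \emph{radius} of $C$ and the elements of $C$ its \emph{codewords}. Distinct codewords are at distance at least $2e+1$.

Perfect codes in graphs were introduced by Biggs \cite{Big}, who proposed distance-transitive graphs as their natural setting. The basic question is which of these graphs contain one. For Hamming graphs over an alphabet of prime power size it was answered by Tiet\"av\"ainen \cite{Tie} and by Zinoviev and Leontiev \cite{ZL}. For other alphabets it was answered for $e\geq3$ by Reuvers \cite{Reu}, Best \cite{Best} and Hong \cite{Hong}; see \cite{Ben} for the present state of the case $e=2$. Chihara \cite{Chi} dealt with the Grassmann graphs, the dual polar graphs and the forms graphs. Delsarte's conjecture \cite{Del} that Johnson graphs contain only trivial perfect codes was proved very recently by Etzion, Zhang and Zhong \cite{EZZ}; see also \cite{ZZ}. For general vertex-transitive graphs, Wang and Zhang \cite{WZ} characterized the perfect $1$-codes that arise from subgroups containing a vertex stabilizer.

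One classical family is missing from this account. For $k\geq2$, the \emph{odd graph} $O_k$ has as vertices the $(k-1)$-subsets of $\{1,\ldots,2k-1\}$, two of them being adjacent when they are disjoint. Its bipartite double is the \emph{middle levels graph} $M_k$, also called the doubled odd graph. The vertices of $M_k$ are the $(k-1)$-subsets and the $k$-subsets of $\{1,\ldots,2k-1\}$, and adjacency is inclusion. Hammond and Smith \cite{HS} showed that perfect $1$-codes in $O_k$ correspond to Steiner systems $S(k-2,k-1,2k-1)$, so that $O_4$ and $O_6$ contain such codes. They also obtained nonexistence results for radii $2$, $3$ and $4$, and a lower bound for $k$ in terms of $e$. To our knowledge, no odd radius $e\geq3$ has been excluded for all $k$.

In this paper we solve the problem for every $e\geq2$. We prove that \emph{$M_k$ has no perfect $e$-code with $2\leq e\leq k-2$, and $O_k$ has no perfect $e$-code with $e\geq2$ and more than one codeword} (Theorem \ref{main}). No symmetry of the code is assumed. The even radii follow quickly from the theorem of \cite{EZZ}, of which we use only the statement. The odd radii do not correspond to perfect codes in Johnson graphs, and our treatment of them is independent of \cite{EZZ}. As a consequence, the existence problem for $e\geq3$ is settled in all known families of distance-transitive graphs of unbounded diameter. For $e=2$, only the Hamming graphs whose alphabet size is not a prime power remain (Theorem \ref{families}).

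We use several ideas from the study of Johnson graphs. The Steiner systems around a codeword are analogous to those found by Etzion \cite{Etz}, and the use of designs of high strength follows Etzion and Schwartz \cite{ES}. For radius one, Gordon \cite{Gor} showed that the size of a ball is squarefree and that each of its prime divisors has a power in a fixed short interval. He then studied the sum of the reciprocals of the exponents, which led by computer search to a lower bound on the length. Here we form one such sum for each positive root of the Lloyd polynomial. We show that these sums must satisfy an exact linear relation, and that their denominators make this impossible.

Section \ref{sec:pre} collects the known results that we need. In Section \ref{sec:odd} we derive arithmetic conditions on a perfect code of odd radius in $M_k$ and exclude radius three. In Section \ref{sec:non} we exclude the other radii. Section \ref{sec:dt} contains the application to distance-transitive graphs, and Section \ref{sec:ep} gives examples and open problems.

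\section{Preliminaries}
\label{sec:pre}

We refer to \cite{BCN} for distance-regular graphs and their standard families. The Johnson graph $J(n,w)$ has as vertices the $w$-subsets of an $n$-set, and the distance between $x$ and $y$ is $|x\setminus y|$.

\begin{pro}[\cite{EZZ}]
\label{johnson}
Let $n\geq2w$ and $1\leq e\leq w-1$. If $J(n,w)$ has a perfect $e$-code, then $n=2w$, $w=2e+1$ and the code is a pair of complementary sets.
\end{pro}

Let $\Gamma$ be a bipartite distance-regular graph with valency $k$, diameter $\delta$, adjacency matrix $A$ and intersection numbers $b_s,c_s$. Thus $c_0=0$ and $b_s+c_s=k$. Define polynomials $v_s(\theta)$ by $v_{-1}=0$, $v_0=1$ and
\begin{equation}
\label{rec}
\theta v_s=b_{s-1}v_{s-1}+c_{s+1}v_{s+1}\qquad(0\leq s<\delta).
\end{equation}
Then $v_s(A)$ is the distance-$s$ matrix of $\Gamma$. Put $L_s=v_0+\cdots+v_s$, so that $L_s(k)$ is the size of a ball of radius $s$. Part (i) of the next lemma is Lloyd's theorem \cite{Big,Del}. The other parts are also standard, and we include the short proof.

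\begin{lem}
\label{lloyd}
Suppose that $\Gamma$ has a perfect $e$-code $C$ with $e<\delta$.
\begin{enumerate}[\rm(i)]
\item The roots of $(\theta-k)L_e(\theta)$ are simple and are eigenvalues of $\Gamma$.
\item If $g$ is a polynomial and $g(A)$ is an integer matrix, then $g$ agrees at these roots with an integer linear combination of $v_0,\ldots,v_e$.
\item The roots of $L_e$ are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $c_s-c_{s+1}$ $(0\leq s<e)$ and off-diagonal entries $\sqrt{b_sc_s}$ $(1\leq s<e)$. Moreover, $L_e(-k)\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f$ be the characteristic vector of $C$. The vectors $v_s(A)f$ with $0\leq s\leq e$ are the characteristic vectors of nonempty sets that partition the vertex set. Hence they are linearly independent, and $L_e(A)f=\one$. So $(\theta-k)L_e(\theta)$ is a nonzero polynomial of least degree whose value at $A$ annihilates $f$. Since $A$ is symmetric, (i) follows. Write the remainder of $g$ modulo this polynomial as $\sum_{s\leq e}z_sv_s$. Then $g(A)f=\sum_s z_sv_s(A)f$, so each $z_s$ is an entry of $g(A)f$. This proves (ii).

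Summing \eqref{rec} gives $(\theta-k)L_s=c_{s+1}v_{s+1}-b_sv_s$. With $L_{-1}=0$, this can be written as
\[
\theta L_s=b_sL_{s-1}+(c_s-c_{s+1})L_s+c_{s+1}L_{s+1},
\]
which yields the first assertion of (iii). Since $v_s(-k)=(-1)^sv_s(k)$ and $v_s(k)>0$, the polynomial $c_{e+1}v_{e+1}-b_ev_e$ does not vanish at $-k$. This yields the second.
\end{proof}

\begin{lem}
\label{fold}
Let $\Gamma$ be an antipodal distance-regular graph with antipodal classes of size two. If $C$ is a perfect $e$-code in the folded graph of $\Gamma$ and $|C|\geq2$, then the preimage of $C$ is a perfect $e$-code in $\Gamma$.
\end{lem}
\begin{proof}
Every vertex of $\Gamma$ is within distance $e$ of exactly one class in $C$. It is not within distance $e$ of both members of that class, because the diameter of $\Gamma$ is at least $2e+1$.
\end{proof}

For a prime $p$, let $\ord_p(n)$ be the exponent of $p$ in $n$. By Kummer's theorem, $\ord_p\binom{m+w}{w}$ is the number of carries when $m$ and $w$ are added in base $p$. By Lucas' theorem, $\binom{m}{p^j}$ is congruent modulo $p$ to the digit of $m$ in position $j$. Put
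\[
\tau(y)=\sum_{\substack{5\leq\ell\leq y\\ \ell\text{ prime}}}\frac1\ell .
\]
Rosser and Schoenfeld \cite{RS} proved that, for $y>1$, the least common multiple of the positive integers up to $y$ is less than $\exp(1.04y)$, and that $\sum_{p\leq y}1/p<\log\log y+0.262+(\log y)^{-2}$. In particular,
\begin{equation}
\label{mertens}
\tau(y)<\log\log y-\tfrac12\qquad(y\geq286).
\end{equation}

\section{Perfect codes of odd radius in $M_k$}
\label{sec:odd}

The distance between two vertices of $M_k$ is the size of their symmetric difference, and complementation is an automorphism. The graph is bipartite and distance-regular, with diameter $2k-1$, intersection numbers $c_s=\lceil s/2\rceil$ and eigenvalues $\pm1,\ldots,\pm k$. It is antipodal, and its folded graph is $O_k$ \cite[Section 9.1]{BCN}.

From here to the end of the proof of Theorem \ref{five}, we assume that $C$ is a perfect $e$-code in $M_k$, where
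\[
e=2r+1,\qquad r\geq1,\qquad k\geq e+2.
\]
The size of a ball of radius $e$ is
\begin{equation}
\label{ball}
\Phi=L_e(k)=\sum_{u=0}^{r}\binom{k-1}{u}\binom{k+1}{u+1}.
\end{equation}

\begin{lem}
\label{steiner}
For $1\leq s\leq r+1$, the number
\begin{equation}
\label{ratio}
\frac{(k-r)(k-r+1)\cdots(k-r+s-1)}{(r+2)(r+3)\cdots(r+s+1)}
\end{equation}
is an integer. Moreover, $k=2(r+1)+t(r+1)(r+2)$ for a positive integer $t$ such that $r+3$ divides $2t(2t-1)$.
\end{lem}
\begin{proof}
After complementing if necessary, we may take $x\in C$ with $|x|=k-1$. Let $S\subseteq x$ and let $T$ be disjoint from $x$, with $|S|=|T|=r+1$. The vertex $(x\setminus S)\cup T$ is at distance $e+1$ from $x$. A codeword $y$ is within distance $e$ of this vertex if and only if $y$ is at distance $2e+1$ from $x$, $S\subseteq x\setminus y$ and $T\subseteq y\setminus x$. So there is exactly one such $y$, and it satisfies $|x\setminus y|=2r+1$ and $|y\setminus x|=2r+2$.

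When $S$ is fixed, the sets $y\setminus x$ therefore form a Steiner system $S(r+1,2r+2,k)$. The number of its blocks through an $(r+1-s)$-set is \eqref{ratio}. When $T$ is fixed, the sets $x\setminus y$ form a Steiner system $S(r+1,2r+1,k-1)$, which has $(k-r-1)/(r+1)$ blocks through an $r$-set. Thus both $r+1$ and $r+2$ divide the positive integer $k-2(r+1)$, and this defines $t$. Taking $s=2$ in \eqref{ratio}, we see that $r+3$ divides
\[
\bigl(1+t(r+1)\bigr)\bigl(r+3+t(r+1)(r+2)\bigr).
\]
This product is congruent to $2t(1-2t)$ modulo $r+3$.
\end{proof}

\begin{coro}
\label{size}
If $r\geq2$, then
\[
k\geq21r,\qquad k\geq2(r+1)(r+3),\qquad (r+1)^2<(2k)^{4/5}.
\]
Moreover, either $(r,k)=(2,42)$ or $k\geq63$.
\end{coro}
\begin{proof}
Since $r+3\leq2t(2t-1)$, we have $t\geq2$ and $t>\sqrt{r+1}/2$. These give the second and third inequalities. If $t\geq3$, then $k\geq(r+1)(3r+8)\geq21r$. If $t=2$, then $r+3$ divides $12$, so $(r,k)$ is $(3,48)$ or $(9,240)$. The first pair violates \eqref{ratio} for $s=3$, and the second satisfies $k\geq21r$. Finally, if $r=2$, then $k=6+12t$ and $5$ divides $t(2t-1)$, so $k=42$ or $k\geq66$.
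\end{proof}

We now pass to a more convenient basis of polynomials. For $0\leq w\leq k-1$, set
\[
g_w=\sum_{u=0}^{w}\binom{k-1-u}{w-u}v_{2u},\qquad
h_w=\sum_{u=0}^{w}\binom{k-1-u}{w-u}v_{2u+1}.
\]
The change of basis is unitriangular with integer coefficients.

\begin{lem}
\label{basis}
We have $h_w=\theta g_w/(w+1)$ and
\[
g_w=\prod_{s=1}^{w}\frac{\theta^2-s^2}{s^2}=\binom{\theta-1}{w}\binom{\theta+w}{w}.
\]
\end{lem}
\begin{proof}
By \eqref{rec}, the coefficient of $v_{2u+1}$ in $\theta g_w$ is
\[
(u+1)\binom{k-1-u}{w-u}+(k-1-u)\binom{k-2-u}{w-u-1}=(w+1)\binom{k-1-u}{w-u}.
\]
Hence $\theta g_w=(w+1)h_w$. For $w\leq k-2$, the coefficient of $v_{2u}$ in $\theta h_w$ is
\[
(k-u)\binom{k-1-u}{w-u}+u\binom{k-u}{w-u+1}=(w+1)\binom{k-u}{w-u+1}.
\]
Hence $\theta h_w=(w+1)(g_w+g_{w+1})$. It follows that $g_{w+1}=\bigl(\theta^2/(w+1)^2-1\bigr)g_w$, and we have $g_0=1$.
\end{proof}

The next lemma describes the roots of the Lloyd polynomial; compare \cite{HS}. Put $F=r!\,(r+1)!$.

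\begin{lem}
\label{roots}
There are integers $1\leq a_1<\cdots<a_r<2\sqrt{rk}$ such that
\[
F\,L_e(\theta)=(\theta+1)\prod_{j=1}^{r}(\theta-a_j)(\theta+a_j+1).
\]
\end{lem}
\begin{proof}
The polynomial $L_e=\sum_{u\leq r}(v_{2u}+v_{2u+1})$ is a linear combination of the polynomials $g_w+h_w$ with $w\leq r$, in which $g_r+h_r$ has coefficient $1$. By Lemma \ref{basis},
\[
g_w+h_w=\frac{\theta+1}{w!\,(w+1)!}\prod_{s=1}^{w}\bigl(\theta(\theta+1)-s(s+1)\bigr).
\]
So $FL_e/(\theta+1)$ is a monic polynomial of degree $r$ in $\theta(\theta+1)$. Its roots are permuted by $\theta\mapsto-1-\theta$, and they are distinct nonzero integers by Lemma \ref{lloyd}(i). This gives the factorization. The matrix in Lemma \ref{lloyd}(iii) has nonpositive diagonal entries, and its off-diagonal entries are less than $\sqrt{rk}$. Hence its eigenvalues are less than $2\sqrt{rk}$.
\end{proof}

The root $-1$ is enough to dispose of the smallest radius.

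\begin{theorem}
\label{three}
For $k\geq5$, the graph $M_k$ has no perfect $3$-code.
\end{theorem}
\begin{proof}
Here $r=1$ and $2L_3=(\theta+1)(\theta^2+\theta-2k+2)$. So $a=a_1$ satisfies $k-1=a(a+1)/2$ and $a\geq3$. The polynomials $v_0,\ldots,v_3$ are integer combinations of $1$, $\theta$, $\theta^2-1$ and $\theta(\theta^2-1)/2$. Each of these takes values at $-1$ and $-a-1$ that are congruent modulo $a$. By Lemma \ref{lloyd}(ii), the same is true of every $g_w$. Since $g_w$ is even and $g_w(-1)=0$ for $w\geq1$, we obtain
\[
a\ \Big|\ \binom{a}{w}\binom{a+1+w}{w}\qquad(1\leq w\leq a).
\]
Let $p$ be a prime divisor of $a$, and suppose that $a$ has a nonzero digit in position $j$ in base $p$. Then $j\geq1$, and $a+1$ has the same digits as $a$ outside position $0$. Take $w=p^j$. The first binomial coefficient is prime to $p$. So adding $p^j$ to $a+1$ produces a carry, and the digit is $p-1$. If $j$ is the leading position, there is exactly one carry, so $p^2\nmid a$.

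Thus $a$ is squarefree and, for every prime $p\mid a$, all digits of $a$ in base $p$ are $0$ or $p-1$. In particular, $p\mid a$ implies $p-1\mid a$. It is well known that this forces $a\mid1806=2\cdot3\cdot7\cdot43$. Indeed, the least prime divisor $p$ of $a$ outside $\{2,3,7,43\}$ would satisfy $p-1\mid1806$, and there is no such prime. The same implication now gives $a\in\{6,42,1806\}$. The ternary expansions of $42$ and $1806$ are $1120$ and $2110220$, which contain the digit $1$. So $a=6$ and $k=22$. Then $t=3$ in Lemma \ref{steiner}, which is impossible because $4\nmid30$.
\end{proof}

From now on let $r\geq2$, and put $\beta=a_r+1$. By Corollary \ref{size} and Lemma \ref{roots},
\begin{equation}
\label{beta}
a_j<0.44k,\qquad \beta\leq k/2,\qquad k+\beta<(\sqrt k+\sqrt r)^2.
\end{equation}
The following lemma is the analogue for $M_k$ of results in \cite{ES,Gor}.

\begin{lem}
\label{powers}
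The integer $\Phi$ is squarefree. For every prime $p\mid\Phi$ there is an integer $\alpha_p$ such that $k<p^{\alpha_p}\leq k+\beta$.
\end{lem}
\begin{proof}
Let $f$ be the characteristic vector of $C$, and let $\beta\leq w\leq k-1$. By Lemmas \ref{basis} and \ref{roots}, $L_e$ divides $g_w$. Since $L_e(A)$ annihilates $f-\Phi^{-1}\one$, so does $g_w(A)$. The matrix $g_w(A)$ preserves the two levels of $M_k$. Its entry at a pair of $(k-1)$-sets $x,y$ is $\binom{|x\cap y|}{k-1-w}$. So on the lower level it equals $W^{\mathsf T}W$, where $W$ is the inclusion matrix with rows indexed by $(k-1-w)$-sets and columns by $(k-1)$-sets. Hence $W$ annihilates the restriction of $f-\Phi^{-1}\one$ to that level. The row sums of $W$ are $\binom{k+w}{w}$, and therefore
\[
\Phi\ \Big|\ \binom{k+w}{w}\qquad(\beta\leq w\leq k-1).
\]

Let $p\mid\Phi$ be prime, and choose $\alpha$ with $Q=p^{\alpha-1}\leq k<p^\alpha$. If $k=Q$, then adding $k-1$ to $k$ in base $p$ produces no carry, a contradiction. So $Q<k$, and $w=Q\lfloor(k-1)/Q\rfloor$ lies between $k/2$ and $k-1$. Adding this $w$ to $k$ produces at most one carry, and produces one only if $k+w\geq p^\alpha$. Hence $p^2\nmid\Phi$ and $p^\alpha<2k$. Finally, $p^\alpha-1-k$ is less than $k$ and can be added to $k$ without a carry. It must therefore be less than $\beta$.
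\end{proof}

\section{Nonexistence of perfect codes in $M_k$ and $O_k$}
\label{sec:non}

We keep the notation of Section \ref{sec:odd}, with $r\geq2$. Let $\PP$ be the set of primes $p<k$ that divide $\Phi$. Then $\alpha_p\geq2$ for $p\in\PP$. Setting $\theta=k$ in Lemma \ref{roots} shows that $\prod_j(k-a_j)$ divides $F\Phi$. Working one prime at a time, we can therefore find positive integers $d_j,m_j$ with
\begin{equation}
\label{split}
k-a_j=d_jm_j,\qquad d_1\cdots d_r\mid F,\qquad m_1\cdots m_r\mid\Phi .
\end{equation}
By Lemma \ref{powers}, the $m_j$ are squarefree and pairwise coprime, and their prime divisors lie in $\PP$. Put
\[
R=0.56k,\qquad K=3k/2,\qquad\Lambda=\log K .
\]
From \eqref{beta} and \eqref{split} we get
\begin{equation}
\label{lower}
\prod_{u=1}^{r}\frac{R}{u(u+1)}=\frac{R^r}{F}\leq\prod_{p\in\PP}p .
\end{equation}
Every factor on the left exceeds $1$, by Corollary \ref{size}. A short interval contains few proper prime powers, so \eqref{lower} will force $k$ to be very large compared with $r$. The first three lemmas make this precise. Define
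\[
E=\frac12\left(\left\lceil\frac{\sqrt r}{2}\right\rceil-1\right)
+\frac13\left(\left\lceil\frac{\sqrt r}{3k^{1/6}}\right\rceil-1\right).
\]
Since $k>r^2$, we have $E=0$ for $r\leq4$ and $E=1/2$ for $5\leq r\leq16$. For $r\geq17$ we have $E<\sqrt r/4+r^{1/6}/9<0.3\sqrt r$.

\begin{lem}
\label{count}
Let $z\in\{3,17\}$ and let $P_z$ be the product of the primes less than $z$, so that $P_3=2$ and $P_{17}=30030$. Then
\[
\prod_{p\in\PP}p\leq P_z\,K^{5/6+E+\tau(\log_zK)}.
\]
\end{lem}
\begin{proof}
Fix a prime $\ell$, and consider the odd primes $p\in\PP$ with $\ell\mid\alpha_p$. The numbers $p^{\alpha_p/\ell}$ are distinct odd integers strictly between $k^{1/\ell}$ and $(\sqrt k+\sqrt r)^{2/\ell}$. By concavity, this interval has length at most $(2/\ell)\sqrt r\,k^{1/\ell-1/2}$. So there are at most $\lceil\sqrt r\,k^{1/\ell-1/2}/\ell\rceil$ such primes, and each is at most $K^{1/\ell}$. For $\ell\geq5$ this bound on their number is $1$, since $k>r^2$. For each $p\in\PP$ with $p\geq z$, the exponent $\alpha_p$ has a prime divisor $\ell\leq\log_zK$. Multiplying over $\ell$ gives the result.
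\end{proof}

\begin{lem}
\label{large}
We have $\Lambda>286$.
\end{lem}
\begin{proof}
We first check that
\begin{equation}
\label{tail}
\prod_{u=3}^{r}\frac{R}{u(u+1)}\geq K^E .
\end{equation}
This is clear for $r\leq4$. For $5\leq r\leq16$ we have $k\geq105$, and the product is at least $R^3/7200>K^{1/2}$. For $r\geq17$, write $k=\mu(r+4)^2$, where $\mu\geq1$ by Corollary \ref{size}. The inequality of arithmetic and geometric means gives $\prod_{u=3}^r u(u+1)\leq((r+4)/2)^{2(r-2)}$. So the left side of \eqref{tail} is at least $(2.24\mu)^{r-2}$. On the other hand, $\Lambda\leq\log\mu+2\sqrt r$, and hence
\[
E\Lambda\leq0.3\sqrt r\log\mu+0.6r\leq(r-2)(\log\mu+0.8).
\]
As $\log2.24>0.8$, this proves \eqref{tail}.

Combining \eqref{lower}, \eqref{tail} and Lemma \ref{count}, and using $R^2/12>K^2/87$, we obtain
\begin{equation}
\label{two}
K^{7/6-\tau(\log_zK)}<87P_z\qquad(z=3,17).
\end{equation}
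If $(r,k)=(2,42)$, then $49$ is the only proper prime power in $(k,K]$, and \eqref{lower} gives $46<R^2/12\leq7$. So $k\geq63$ by Corollary \ref{size}, and $y=\log_3K$ exceeds $4.1$. Since $174<3^{4.7}$, the case $z=3$ of \eqref{two} gives $y(7/6-\tau(y))<4.7$. The following table then shows that $y\geq101$.
\[
\begin{array}{l|ccccc}
\text{range of }y&(4.1,5)&[5,7)&[7,13)&[13,29)&[29,101)\\ \hline
\tau(y)\text{ is at most}&0&0.2&0.44&0.67&1\\
y(7/6-\tau(y))\text{ exceeds}&4.78&4.8&5&6&4.8
\end{array}
\]
Hence $y'=\log_{17}K$ exceeds $39$. Since $87\cdot30030<17^6$, the case $z=17$ of \eqref{two} gives $y'(7/6-\tau(y'))<6$. This forces $\tau(y')>1$, so $y'\geq101$. Thus $\Lambda\geq101\log17>286$.
\end{proof}

\begin{lem}
\label{rsmall}
We have $r+1<\Lambda<k^{1/3}$. If $r\geq3$, then $\log k>\exp(3r)$.
\end{lem}
\begin{proof}
The inequality $\Lambda<k^{1/3}$ follows from $\Lambda>286$, and so does $2<K^{0.01}$. Suppose that $R/(r+1)^2\geq K^\gamma$. Then \eqref{lower}, Lemma \ref{count} with $z=3$, and \eqref{mertens} give
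\begin{equation}
\label{boot}
\gamma r<E+0.35+\log\log\Lambda .
\end{equation}
By Corollary \ref{size}, $R/(r+1)^2>0.29K^{1/5}>K^{0.19}$, so we may take $\gamma=0.19$. If $r\geq17$, then $E<0.08r$, and \eqref{boot} gives $0.11r<0.35+\log\log\Lambda$. Hence $r+1<\Lambda$. This is also true when $r\leq16$.

It follows that $R/(r+1)^2>0.37K/\Lambda^2>K^{0.95}$, so we may now take $\gamma=0.95$. Also, the second term in the definition of $E$ vanishes, so $E<\sqrt r/4$. Recall that $E=0$ for $r\leq4$. For $r\geq3$, \eqref{boot} therefore gives
\[
\log\log\Lambda>0.95r-0.35-E>\log(3r+1).
\]
So $\Lambda>\exp(3r+1)$, and $\log k=\Lambda-\log(3/2)>\exp(3r)$.
\end{proof}

Let $D$ be the least common multiple of the exponents $\alpha_p$ with $p\in\PP$. For a positive integer $m$ whose prime divisors lie in $\PP$, put
\[
\rho(m)=1-\sum_{p\in\PP}\frac{\ord_p(m)}{\alpha_p}.
\]
Then $D\rho(m)$ is an integer. The next lemma determines $\rho(m)$ with an error much smaller than $1/D$.

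\begin{lem}
\label{approx}
\begin{enumerate}[\rm(i)]
\item For distinct $p,q\in\PP$ we have $\gcd(\alpha_p,\alpha_q)\leq2$.
\item Suppose that $k-a_j=dm$ for positive integers $d$ and $m$, and that the prime divisors of $m$ lie in $\PP$. Then
\[
0<\rho(m)\log k-\log d<1/D .
\]
\end{enumerate}
\end{lem}
\begin{proof}
By Lemmas \ref{roots} and \ref{rsmall}, $\beta<3\sqrt{rk}<3\sqrt{\Lambda k}<3k^{2/3}$. For $g\geq3$, two distinct $g$th powers greater than $k$ differ by more than $3k^{2/3}$. This proves (i).

For every $p\in\PP$ we have $\alpha_p\leq\Lambda/\log p$. The exponents belonging to primes $p\geq17$ thus have least common multiple less than $\exp(1.04\Lambda/\log17)$. The product of the logarithms of the six primes below $17$ exceeds $14$. Since $\Lambda>286$, we get
\[
D<\frac{\Lambda^6}{14}\exp(0.3671\Lambda)<\exp(0.48\Lambda).
\]
Consequently,
\begin{equation}
\label{den}
3\beta D/k<12\sqrt\Lambda\,\exp(-0.02\Lambda)<1 .
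\end{equation}
By Lemma \ref{powers}, $\log k<\alpha_p\log p\leq\log k+\beta/k$. With $\sigma=1-\rho(m)$, this gives
\[
\sigma\log k\leq\log m\leq\sigma(\log k+\beta/k).
\]
In particular $\sigma<1$, since $m<k$. Now
\[
\rho(m)\log k-\log d=\bigl(\log k-\log(k-a_j)\bigr)+\bigl(\log m-\sigma\log k\bigr).
\]
The first term lies in $(0,2\beta/k]$, because $0<a_j<\beta\leq k/2$. The second lies in $[0,\beta/k]$. So (ii) follows from \eqref{den}.
\end{proof}

\begin{theorem}
\label{five}
If $e$ is odd and $5\leq e\leq k-2$, then $M_k$ has no perfect $e$-code.
\end{theorem}
\begin{proof}
Suppose first that $r=2$. By Lemma \ref{steiner}, $k\equiv2\pmod4$. So the first two terms of \eqref{ball} are odd and the third is even. Hence $2\in\PP$. Since $d_1d_2$ divides $12$, some $d_j$ divides $4$. For this $j$, all prime divisors of $m=k-a_j$ lie in $\PP$. Lemma \ref{approx}(ii) with $d=1$ gives $0<\rho(m)<1/D$, which is impossible.

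Now suppose that $r\geq3$. Consider the matrix $(\ord_p(d_j))$, with rows indexed by the primes $p\leq r+1$ and columns by $j=1,\ldots,r$. It has fewer than $r$ rows, so its rank $s$ is less than $r$. By Cramer's rule, its kernel contains a nonzero integer vector $(n_1,\ldots,n_r)$ whose nonzero entries are, up to sign, minors of order $s$. (A minor of order $0$ is $1$.) The entries in row $p$ are nonnegative and have sum at most $\ord_p(F)<2r/(p-1)$. The absolute value of a minor is at most the product of its row sums. Therefore
\[
|n_j|\leq\frac{(2r)^s}{s!}\leq\exp(2r)\quad\text{for all }j,\qquad\sum_{j=1}^rn_j\log d_j=0 .
\]
By Lemmas \ref{approx}(ii) and \ref{rsmall},
\[
\Bigl|\sum_{j=1}^rn_j\rho(m_j)\Bigr|\leq\frac{r\exp(2r)}{D\log k}<\frac1D .
\]
The sum is an integer multiple of $1/D$, so it is zero. It follows that
\[
\sum_{j=1}^{r}\ \sum_{p\mid m_j}\frac{n_j}{\alpha_p}
\]
is an integer. No prime occurs twice in this double sum.

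Choose $j$ with $n_j\neq0$, and let $p\mid m_j$. The reduced denominator of $n_j/\alpha_p$ divides both $\alpha_p$ and the least common multiple of the other exponents. By Lemma \ref{approx}(i), it divides $2$. This holds for every $p\mid m_j$, so $2n_j\rho(m_j)$ is an integer. By Lemma \ref{approx}(ii), $\rho(m_j)>0$, and hence $\rho(m_j)\geq1/(2|n_j|)$. Applying that lemma once more and using $d_j\leq F\leq(r+1)^{2r}$, we get
\[
\log k\leq2|n_j|(\log d_j+1)\leq\bigl(4r\log(r+1)+2\bigr)\exp(2r)<\exp(3r).
\]
This contradicts Lemma \ref{rsmall}.
\end{proof}

We now drop the standing assumption and prove the main result.

\begin{theorem}
\label{main}
Let $k\geq2$ and $e\geq2$.
\begin{enumerate}[\rm(i)]
\item If $C$ is a perfect $e$-code in $M_k$, then either $|C|=1$, or $e=k-1$ and $C$ is a pair of complementary sets.
\item Every perfect $e$-code in $O_k$ is a single vertex.
\end{enumerate}
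\end{theorem}
\begin{proof}
(i) Suppose that $|C|\geq2$. Then $2e+1\leq2k-1$. If $e=k-1$, any two codewords are complementary, as required. So assume that $e\leq k-2$. By Theorems \ref{three} and \ref{five}, $e$ is even, say $e=2r$. Adjoin the point $2k$ to every vertex of $M_k$ of size $k-1$. This identifies the vertices of $M_k$ with those of $J(2k,k)$, and it turns distance $s$ into distance $\lceil s/2\rceil$. So $C$ becomes a perfect $r$-code in $J(2k,k)$ with $r\geq1$ and $k\geq2r+2$. This contradicts Proposition \ref{johnson}.

(ii) By Lemma \ref{fold}, a perfect $e$-code in $O_k$ with at least two codewords would give one in $M_k$ with at least four codewords.
\end{proof}

\section{Perfect codes in distance-transitive graphs}
\label{sec:dt}

Apart from the cycles, the known families of distance-transitive graphs of unbounded diameter are the following (see \cite[Chapter 9]{BCN} and \cite{DKT}):
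\begin{enumerate}[\rm(a)]
\item the Hamming graphs $H(n,q)$ and the halved, folded and folded halved cubes;
\item the Johnson graphs and the folded Johnson graphs;
\item the Grassmann graphs, the dual polar graphs, the half dual polar graphs, and the bilinear, alternating and Hermitian forms graphs;
\item the doubled Grassmann graphs;
\item the odd graphs and the middle levels graphs.
\end{enumerate}
We need two more known results.

\begin{pro}
\label{known}
Let $e\geq2$.
\begin{enumerate}[\rm(i)]
\item {\rm\cite{Tie,ZL,Reu,Best,Hong}} If $H(n,q)$ has a perfect $e$-code with at least three codewords, then $(n,q,e)$ is $(23,2,3)$ or $(11,3,2)$, or else $e=2$ and $q$ is not a prime power.
\item {\rm\cite{Chi}} No Grassmann graph, dual polar graph, or bilinear, alternating or Hermitian forms graph has a perfect $e$-code with more than one codeword.
\end{enumerate}
\end{pro}

\begin{theorem}
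\label{families}
Let $\Gamma$ be a graph in {\rm(a)--(e)} that has a perfect $e$-code with at least three codewords.
\begin{enumerate}[\rm(i)]
\item If $e\geq3$, then $e=3$ and $\Gamma$ is the $23$-cube or the folded $23$-cube.
\item If $e=2$, then $\Gamma$ is $H(11,3)$, or $H(n,q)$ with $q$ not a prime power.
\end{enumerate}
\end{theorem}
\begin{proof}
The halved $n$-cube is the distance $1$-or-$2$ graph of $H(n-1,2)$. Likewise, the half dual polar graph $D_{n,n}(q)$ is the distance $1$-or-$2$ graph of the dual polar graph $B_{n-1}(q)$ \cite[Sections 9.2 and 9.4]{BCN}. A perfect $e$-code in either of them is thus a perfect $2e$-code in the underlying graph. So Propositions \ref{johnson} and \ref{known}, together with Lemma \ref{fold}, settle (a), (b) and (c). Theorem \ref{main} settles (e).

For (d), let $\Gamma$ be the inclusion graph on the subspaces of dimensions $m$ and $m+1$ of $\mathbb{F}_q^{2m+1}$, and write $[s]=(q^s-1)/(q-1)$. Then $\Gamma$ is bipartite of valency $k=[m+1]$, with $c_s=[\lceil s/2\rceil]$ and eigenvalues $\pm q^{j/2}[m+1-j]$ for $0\leq j\leq m$ \cite[Section 9.3]{BCN}. By Lemma \ref{lloyd}, the roots of $L_e$ are eigenvalues other than $\pm k$, and their sum is $-c_e$. Hence $c_e/\sqrt q$ is an algebraic integer. This is impossible, because $c_e\equiv1\pmod q$.
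\end{proof}

\section{Examples and problems}
\label{sec:ep}

We close with examples showing that the statements above are sharp, and with two questions that remain open.

\begin{exam}
The seven lines of the Fano plane form a perfect $1$-code in $O_4$, and the $66$ blocks of the Witt design $S(4,5,11)$ form one in $O_6$ \cite{HS}. By Lemma \ref{fold}, they lift to $M_4$ and $M_6$. So the hypothesis $e\geq2$ in Theorem \ref{main} is necessary. Every pair of complementary vertices is a perfect $(k-1)$-code in $M_k$.
\end{exam}

\begin{exam}
The binary Golay code is a perfect $3$-code in the $23$-cube. It is closed under complementation, so its image is a perfect $3$-code in the folded $23$-cube. Thus both graphs in Theorem \ref{families}(i) occur. The ternary Golay code is a perfect $2$-code in $H(11,3)$.
\end{exam}

For $e=1$ the Lloyd polynomial has no positive root, and the argument of Section \ref{sec:non} does not apply.

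\begin{problem}
Does $O_k$ have a perfect $1$-code for some $k>6$?
\end{problem}

Theorem \ref{families} is proved family by family. It suggests a question that makes no reference to a list of graphs.

\begin{problem}
Is there a constant $e_0$ such that, in every distance-regular graph of valency at least three, each perfect $e$-code with $e>e_0$ is a single vertex or an antipodal class?
\end{problem}

\end{document}
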